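\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\om{\omega}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\cN{\mathcal{N}^{-}}
\def\cJ{\mathcal{J}^{-}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\lin{\phi_{\mathrm{lin}}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Decay and growth for defocusing semilinear wave equations\\ with small power in $\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing wave equation in $\R^{1+3}$ with power $1<p\leq 2$. In this whole range, and with no weight on the data, we prove that the supremum norm of a finite energy solution with one more derivative decays polynomially in mean square over time. For localized data and $1<p<2$ we improve the pointwise estimates of Yang and of Wei--Yang, and obtain uniform decay down to and including $p=\sqrt2$. For every $p<\sqrt2$ we construct smooth data with finite $|x|^{p-1}$-weighted energy whose free evolution decays while the nonlinear solution is unbounded. The proofs use an angular average of null multipliers and Serre's compensated integrability.
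\end{abstract}

\section{Introduction}
This paper concerns the pointwise behavior of real solutions to
\begin{equation}
\label{eq:NLW}
\Box\phi=(-\pa_t^2+\Delta)\phi=|\phi|^{p-1}\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$ for $1<p\leq2$. As in \cite{Yang:bd}, the data are measured by
\[
\E_{k,\ga}=\sum_{l\leq k}\int_{\R^3}(1+|x|)^{\ga+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)dx+\int_{\R^3}(1+|x|)^\ga|\phi_0|^{p+1}dx.
\]
We write $\lin$ for the free wave with the same data, take $t\geq0$, and set $v_+=1+t+|x|$. Our first result is a pointwise estimate for the nonlinear part of the solution.

\begin{Thm}
\label{thm:pt}
Let $1<p<2$, $0<\ga\leq1$ and $\nu=\min\{\ga,p-1\}$. If $\E_{0,\ga}$ is finite, then almost everywhere
\begin{equation}
\label{eq:pt}
|\phi-\lin|^{p+1}\leq C M_\ga^p\, v_+^{2-p-\ga}\Big(1+\frac{|t-|x||}{v_+^{1-\ga}}\Big)^{1-\frac{p\nu}{\ga}}.
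\end{equation}
Here $C=C(p,\ga)$, $M_\ga=\E_{0,\ga}$ for $\ga<1$, and $M_1=\E_{0,1}+\E_{0,1}^{2/(p+1)}$. In particular, for $\ga=1$,
\begin{equation}
\label{eq:pt:1}
|\phi-\lin|\leq CM_1^{\frac p{p+1}}(1+t+|x|)^{-\frac{p-1}{p+1}}(1+|t-|x||)^{\frac{1+p-p^2}{p+1}}.
\end{equation}
\end{Thm}

\begin{Thm}
\label{thm:bd}
Let $\sqrt2\leq p<2$. If $\E_{1,0}$ and $\E_{0,2-p}$ are finite, then
\begin{equation}
\label{eq:bd}
|\phi(t,x)|\leq C(p)\big(\sqrt{\E_{1,0}}+\E_{0,2-p}^{\frac p{p+1}}\big)\quad\text{for all }(t,x).
\end{equation}
If also $\E_{0,\ga}$ is finite for some $2-p<\ga\leq 1$, then $\|\phi(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\[
\|\phi(t)\|_{L^\infty}=O\big(t^{-\frac{\min\{\ga,\,p(p-1)\}+p-2}{p+1}}\big).
\]
\end{Thm}

The next theorem covers all small powers and needs no localization. Denote
\[
[f]_T=\Big(\frac1T\int_0^T\|f(t)\|_{L^\infty}^2dt\Big)^{\frac12},\qquad \kappa=\frac{3(3-p)}{(p+1)(43-9p)}.
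\]
One has $\kappa\geq\frac1{25}$ for $1<p\leq2$.

\begin{Thm}
\label{thm:mean}
Let $1<p\leq2$. Every finite energy solution of \eqref{eq:NLW} satisfies
\begin{equation}
\label{eq:mean}
[\phi]_T\leq C\big([\lin]_T+T^{-\kappa}\log^2T\big),\quad T\geq2,
\end{equation}
with $C$ depending only on $p$ and $\E_{0,0}$. If $\nabla\phi_0,\phi_1\in H^1$, then $[\phi]_T=O(T^{-\kappa}\log^2T)$. In that case, for each $\kappa'<\kappa$, we have $\|\phi(t)\|_{L^\infty}\leq t^{-\kappa'}$ outside a set of times of density zero.
\end{Thm}

Finally, solutions can be unbounded even though their free evolution decays.

\begin{Thm}
\label{thm:ex}
Let $1<p<2$, $0\leq\ga\leq1$, and let $\epsilon(t)>0$ tend to $0$ as $t\to\infty$. There are smooth data with $\E_{0,\ga}<\infty$ and $|\lin|\leq Cv_+^{-\frac{1+\ga}2}$, and points $(t_j,x_j)$ with $|x_j|=4t_j\to\infty$, such that
\[
\lin(t_j,x_j)=0,\qquad |\phi(t_j,x_j)|\geq\epsilon(t_j)\,t_j^{\frac{2-p-p\ga}{p+1}}.
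\]
In particular $\phi$ can be unbounded when $\ga<\frac{2-p}p$. This includes $\ga=p-1$ for all $1<p<\sqrt2$.
\end{Thm}

Some comments on these statements are in order.

\begin{Remark}
Yang \cite{Yang:bd} obtained \eqref{eq:bd} for $\frac32<p\leq2$ with $\E_{0,p-1}$ in place of $\E_{0,2-p}$. In that range our weight is smaller. The best previous result known to us is due to Wei and Yang \cite{WY}. For $1<p<2$ and $\E_{1,2}<\infty$, they proved
\[
|\phi|\leq C(1+t+|x|)^{-\frac{(p-1)^2}{p+1}}(1+t-|x|)^{\frac{3-2p}{p+1}},\quad |x|\leq t,
\]
together with a decay estimate for $|x|\geq t$. This gives boundedness for $p\geq\sqrt2$ and uniform decay for $p>\sqrt2$. Estimate \eqref{eq:pt:1} gains the factor
\[
\Big(\frac{1+t-|x|}{1+t+|x|}\Big)^{\frac{(p-1)(2-p)}{p+1}}
\]
for every $1<p<2$, and it uses the weight $1$ instead of $2$. The uniform decay rate increases from $\frac{\min\{p^2-2,(p-1)^2\}}{p+1}$ to $\frac{\min\{p^2-2,p-1\}}{p+1}$, which is a strict gain for $\frac32<p<2$.
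\end{Remark}

\begin{Remark}
For $\ga\leq p-1$, estimate \eqref{eq:pt} gives $|\phi-\lin|\leq Cv_+^{(2-p-p\ga)/(p+1)}$ in the region $|t-|x||\geq\frac12(t+|x|)$. By Theorem \ref{thm:ex} this rate is optimal. Thus $\phi-\lin$ is bounded in this region for all data with finite $\E_{0,p-1}$ if and only if $p\geq\sqrt2$. The same examples show that, for $p<2$, finite energy and decay of $\lin$ do not give a bound at every time in Theorem \ref{thm:mean}.
\end{Remark}

\begin{Remark}
Wei and Yang \cite[Remark 1.1]{WY} ask whether solutions can blow up at time infinity for $p$ close to $1$. Theorem \ref{thm:ex} shows that they can, but in a larger class of data than theirs: our examples oscillate rapidly at spatial infinity and have $\E_{1,0}=\infty$. For $1<p<\sqrt2$ and data with $\E_{1,0}<\infty$, even compactly supported, we prove decay outside a sparse set of times. We do not decide whether the solution stays bounded on that set.
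\end{Remark}

Global well-posedness of \eqref{eq:NLW} in the energy space is due to Ginibre and Velo \cite{GV}. Pointwise decay for large data was proved by Strauss \cite{Strauss} for $3\leq p<5$ and by Pecher \cite{Pecher} for $p>\frac{1+\sqrt{13}}2$. Yang \cite{Yang:pt} reached $p>2$ by means of the $r$-weighted multipliers of Dafermos and Rodnianski \cite{DR}. The works \cite{Yang:bd}, \cite{WY} on $p\leq2$ bound a weighted flux of the potential energy through backward light cones and insert it in the representation formula. Theorem \ref{thm:pt} follows the same scheme.

Wei and Yang introduced a null multiplier attached to a direction in $\R^3$, and used the two directions parallel to the position $x_0$ of the vertex of the cone. We average their multiplier over a cap of directions whose size is adapted to the vertex. The average is timelike, which gives a larger weight on the cone. It also grows more slowly along outgoing rays. It can therefore be joined to a multiplier of the type used in \cite{Yang:pt}, which requires less decay of the data.

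Theorem \ref{thm:mean} is a quantitative analogue in three dimensions of the averaged decay proved by Lindblad and Tao \cite{LT} on the line. It rests on a translation invariant spacetime estimate, which we derive from Serre's inequality for positive tensors \cite{Serre}. The energy momentum tensor of a wave is not positive, as is pointed out in \cite[Section 4.1]{Serre2}. However, for the defocusing equation its local averages are positive up to a small error, and their determinant controls the potential energy.

For Theorem \ref{thm:ex} we use a thin incoming shell. Angular oscillation keeps the free wave from focusing, but the nonlinearity has nonzero angular mean and produces a wave that does focus.

\section{Preliminaries and notations}
Let $g=\ip{\cdot}{\cdot}$ be the Minkowski metric, of signature $(-,+,+,+)$. We write
\[
r=|x|,\quad \om=x/r,\quad u=t-r,\quad v=t+r,\quad L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,
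\]
and $\nabb$ for the angular gradient. Put
\[
F(\phi)=|\phi|^{p-1}\phi,\quad G=\frac{|\phi|^{p+1}}{p+1},\quad e=\frac12|\pa\phi|^2+G,\quad w=\phi-\lin.
\]
Constants in $\les$ and $\sim$ depend only on $p$ and $\ga$ unless we say otherwise.

For $q=(t_0,x_0)$ let $\cJ(q)=\{|x-x_0|\leq t_0-t,\ t\geq0\}$. Its lateral boundary $\cN(q)$ consists of the points $q-\rho n$, where $n=(1,\vartheta)$, $\vartheta\in\mathbb S^2$ and $0\leq\rho\leq t_0$. Null cones are regarded as graphs over $x$ and carry the measure $d\sigma=dx$. On $\cN(q)$ we have $d\sigma=\rho^2d\rho d\vartheta$, and
\begin{equation}
\label{eq:rep}
w(q)=-\frac1{4\pi}\int_{\cN(q)}F(\phi)\,\rho\, d\rho d\vartheta .
\end{equation}

We use the standard facts that finite energy solutions are global, conserve energy, have finite speed of propagation and depend continuously on the data \cite{GV}. Local $H^2\times H^1$ regularity is propagated. Solutions with this regularity are continuous, and the energy identities below hold for them. It suffices to prove \eqref{eq:pt} for such solutions, since the general case follows by approximating the data.

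We will need the linear estimate
\begin{equation}
\label{eq:lin}
\|\lin(t)\|_{L^\infty}\les(1+t)^{-\frac12}\sqrt{\E_{1,0}}.
\end{equation}
To see it, cut the data into dyadic pieces supported in $1+|x|\sim\lambda$, using Hardy's inequality for the cutoff errors. Sobolev embedding and the $L^1$--$L^\infty$ estimate bound the evolution of each piece by $C\min\{\lambda^{-1/2},\lambda^{1/2}t^{-1}\}\sqrt{\E_{1,0}}$. Summing in $\lambda$ gives \eqref{eq:lin}.

For a covector $\xi$ define
\[
Q_\xi(X,Y)=\xi(X)\xi(Y)-\tfrac12\ip XY\ip\xi\xi .
\]
If $X,Y$ are future causal, then $\ip XY\leq0$ and $Q_\xi(X,Y)$ is a nonnegative quadratic form in $\xi$. We write $X\preceq Y$ if $Y-X$ is future causal or zero. Given a vector field $X$ and a positive function $\Omega$, define the current $J^{X,\Omega}$ by
\[
\ip{J^{X,\Omega}}{Y}=Q_\xi(X,Y)-\ip XY G,\qquad \xi=\Omega^{-1}d(\Omega\phi).
\]
Its flux density through a null cone with generator $n=(1,\vartheta)$ is $\ip{J^{X,\Omega}}n$. For future causal $X$ this is at least $|\ip Xn|G$. By the divergence theorem, the flux through the past boundary of a domain equals the flux through its future boundary plus the integral of $\dv J^{X,\Omega}$.

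With $\psi=r\phi$ we have
\[
r^2J^{L,r}=-\tfrac12|L\psi|^2\Lb-\tfrac12(|\nabb\psi|^2+2r^2G)L+L\psi\,\nabb\psi,\qquad L\Lb\psi=r^{-2}\Delta_{\mathbb S^2}\psi-rF(\phi).
\]
Taking the divergence, and reversing time for $\Lb$, gives
\begin{equation}
\label{eq:divL}
\dv J^{L,r}=-\dv J^{\Lb,r}=r^{-1}\big(|\nabb\phi|^2+(p-1)G\big).
\end{equation}

\section{A weighted energy estimate through backward light cones}
In this section $p$, $\ga$ and $\nu$ are as in Theorem \ref{thm:pt}.

\begin{Prop}
\label{prop:flux}
Let $q=(t_0,r_0\om_0)$ with $r_0\geq0$ and $|\om_0|=1$. Set
\[
v_0=1+t_0+r_0,\quad \Lambda=1+|t_0-r_0|v_0^{\ga-1},\quad m=\Lambda v_0^{-\ga}\in(0,2],\quad \mu=1-\vartheta\cdot\om_0 .
\]
Then
\begin{equation}
\label{eq:flux}
\int_{\cN(q)}\Big(1+\frac\mu m\Big)|\phi|^{p+1}d\sigma\les M_\ga\Lambda^{-\nu/\ga}.
\end{equation}
\end{Prop}

We use one multiplier on each side of an outgoing cone $\cC_R=\{u=-R,\ t\geq0\}$. Outside, we take
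\[
Y=v^\ga L+|u|^\ga\Lb\quad\text{on }\{u\leq-1\}.
\]

\begin{Lem}
\label{lem:ext}
Along any null line with tangent $n=(1,\vartheta)$, the function $|\ip Yn|$ is nonincreasing in $t$. For all $q$ and all $R\geq1$,
\begin{gather}
\label{eq:ext:N}
\int_{\cN(q)\cap\{u\leq-1\}}|\ip Yn||\phi|^{p+1}d\sigma\les\E_{0,\ga},\\
\label{eq:ext:C}
\int_{\cC_R}\Big(r^\ga\big(|L\phi|^2+r^{-2}\phi^2\big)+|\nabb\phi|^2+G\Big)d\sigma\les M_\ga.
\end{gather}
\end{Lem}

\begin{proof}
Let $c=\vartheta\cdot\om$. Along the line, $\frac{dr}{dt}=c$ and $\frac{dc}{dt}=\frac{1-c^2}r$, while $|\ip Yn|=v^\ga(1-c)+|u|^\ga(1+c)$. Since $v\geq|u|$ and $\ga\leq1$,
\[
\frac d{dt}|\ip Yn|=-(1-c^2)\Big(\frac{v^\ga-|u|^\ga}r+\ga(|u|^{\ga-1}-v^{\ga-1})\Big)\leq0.
\]
For the same reason \eqref{eq:divL} gives
\[
\dv J^{Y,r}=\frac{v^\ga-|u|^\ga}r\big(|\nabb\phi|^2+(p-1)G\big)+\ga(|u|^{\ga-1}-v^{\ga-1})\big(|\nabb\phi|^2+2G\big)\geq0.
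\]
At $t=0$ we have $Y=2r^\ga\pa_t$, so the initial flux is $\les\E_{0,\ga}$ by Hardy's inequality. Integrate over $\cJ(q)\cap\{u\leq-R\}$. For $R=1$ this yields \eqref{eq:ext:N}. Letting $q$ tend to infinity along the $t$-axis yields
\[
\int_{\cC_R}\big(r^{\ga-2}|L\psi|^2+|\nabb\phi|^2+G\big)d\sigma\les\E_{0,\ga},\qquad\psi=r\phi.
\]
It remains to bound the integral of $r^{\ga-2}\phi^2$. If $\ga<1$, Hardy's inequality on the generators of $\cC_R$ shows
\[
\int_{\cC_R}r^{\ga-2}\phi^2d\sigma\les\int_{\cC_R}r^{\ga-2}|L\psi|^2d\sigma+R^{\ga+1}\int_{\mathbb S^2}\phi_0(R\om)^2d\om .
\]
The last term is $\les\int r^\ga|\pa_r\phi_0|^2dx$ by the Cauchy--Schwarz inequality. If $\ga=1$, note that $r^{-1}\in L^{\frac{p+1}{p-1}}(\{r\geq1\})$ because $p<2$. H\"older's inequality then gives $\int_{\cC_R}r^{-1}\phi^2d\sigma\les\E_{0,1}^{2/(p+1)}$.
\end{proof}

To define the inner multiplier, fix any $m\in(0,2]$ and $\om_0\in\mathbb S^2$. Put
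\[
R=(m/2)^{1-1/\ga}\geq1,\qquad \cD=\{u\geq-R,\ t\geq0\},\qquad S=(t+2R)\pa_t+x\cdot\nabla .
\]
The field $S$ is future timelike on $\cD$. For $\alpha\in\mathbb S^2$ let
\[
\ell=\pa_t+\alpha\cdot\nabla,\qquad s=-\ip S\ell=t+2R-\alpha\cdot x,\qquad Z=2sS+\ip SS\ell .
\]
Up to a translation and a rotation, $Z$ is the conformal Killing field used in \cite{WY}. On $\cD$ we have $s\geq R+r(1-\alpha\cdot\om)$, and direct computation gives
\begin{equation}
\label{eq:Z}
\ip ZZ=0,\quad Zs=-\ip Z\ell=2s^2,\quad \pa_aZ_b+\pa_bZ_a=4sg_{ab},\quad 0\preceq Z\preceq2sS.
\end{equation}
Let $\Av$ denote the average over the cap $\{\alpha:1-\alpha\cdot\om_0\leq m/2\}$. Our multiplier is
\[
X=R^{-\nu}\Av(s^{\nu-2}Z).
\]
We write $d_\alpha^\perp\phi$ for the restriction of $d\phi$ to the spacelike plane $\{Z,\ell\}^\perp=\{S,\ell\}^\perp$.

\begin{Lem}
\label{lem:int}
On $\cC_R$ we have $X\preceq CY$ with $C=C(p,\ga)$. For every $q\in\cD$,
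\begin{equation}
\label{eq:int}
\int_{\cN(q)\cap\cD}|\ip Xn||\phi|^{p+1}d\sigma+R^{-\nu}\iint_{\cJ(q)\cap\cD}\Av\big(s^{\nu-1}|d^\perp_\alpha\phi|^2\big)dxdt\les M_\ga .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Psi=s\phi$. Since $ds$ is null and $\Box s=0$, we have $\pa^a(s^{-2}\pa_a\Psi)=s^{-1}F(\phi)$. By \eqref{eq:Z}, $\dv Z=8s$ and $\dv(s^{-2}Z)=4s^{-1}$. Hence the terms quadratic in $d\Psi$ cancel in the divergence of
\[
J^{Z,s}_a=s^{-2}\big(Z\Psi\,\pa_a\Psi-\tfrac12Z_a\ip{d\Psi}{d\Psi}\big)-GZ_a,
\]
and we are left with
\[
\dv J^{Z,s}=F(\phi)(Z\phi+2s\phi)-ZG-8sG=2(p-3)sG.
\]
The gradient of $s$ is $-\ell$, and $ds$ vanishes on $\{Z,\ell\}^\perp$. Thus $\ip{J^{Z,s}}\ell=s^2(|d_\alpha^\perp\phi|^2+2G)$ and
\[
\dv(s^{\nu-2}J^{Z,s})=(2-\nu)s^{\nu-1}|d_\alpha^\perp\phi|^2+2(p-1-\nu)s^{\nu-1}G.
\]
Both terms are nonnegative. Therefore \eqref{eq:int} follows once we bound the flux of
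\[
J=R^{-\nu}\Av(s^{\nu-2}J^{Z,s})
\]
through $\{t=0,\ r\leq R\}$ and through $\cC_R$. For a future causal vector $N$ we have $Q_{ds}(Z,N)=2s^2Ns$, and so
\begin{equation}
\label{eq:split}
0\leq\ip JN\leq2Q_{d\phi}(X,N)+|\ip XN|G+4R^{-\nu}\Av(s^{\nu-2}Ns)\,\phi^2 .
\end{equation}
On the initial ball, $s\sim R$ and $X\preceq C\pa_t$. Hence $\ip J{\pa_t}\les e+r^{-2}\phi^2$, whose integral is $\les\E_{0,0}$.

Now consider $\cC_R$. The average of $s^{\nu-1}$ over a cap of given size is largest when the cap is centered at $\om$. As $0<\nu<1$,
\[
\Av s^{\nu-1}\leq\frac2m\int_0^{m/2}(R+rz)^{\nu-1}dz\les(R+mr)^{\nu-1}\leq R^{\nu-\ga}(mr)^{\ga-1}\les R^\nu r^{\ga-1}.
\]
The last step uses the choice of $R$. We also have $\Av s^{\nu-1}\leq R^{\nu-1}$. On $\cC_R$, $2S=(2r+R)L+R\Lb$ and $R\leq r\leq v$. Thus \eqref{eq:Z} implies
\[
X\preceq R^{-\nu}(\Av s^{\nu-1})(3rL+R\Lb)\preceq C(r^\ga L+\Lb)\preceq CY .
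\]
Since $Ls=1-\alpha\cdot\om\leq s/r$, inequality \eqref{eq:split} now gives
\[
\ip JL\les r^\ga\big(|L\phi|^2+r^{-2}\phi^2\big)+|\nabb\phi|^2+G.
\]
We conclude by \eqref{eq:ext:C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Let $u_0=t_0-r_0$, so that $mv_0=|u_0|+v_0^{1-\ga}$. At $q$ we take $L=(1,\om_0)$ and $\Lb=(1,-\om_0)$. Then $|\ip Ln|=\mu$ and $|\ip\Lb n|=2-\mu$.

Suppose first that $u_0\leq-v_0^{1-\ga}$. Then $\cN(q)\subset\{u\leq-1\}$ and $|u_0|\sim mv_0$. By the monotonicity in Lemma \ref{lem:ext}, on $\cN(q)$ we have
\[
|\ip Yn|\geq|\ip{Y(q)}n|\gtrsim v_0^\ga\mu+(mv_0)^\ga\gtrsim\Lambda(1+\mu/m).
\]
As $\Lambda\geq\Lambda^{\nu/\ga}$, the claim follows from \eqref{eq:ext:N}.

Suppose now that $u_0>-v_0^{1-\ga}$. Apply Lemma \ref{lem:int} with the given $m$ and $\om_0$. We always have $R\les v_0^{1-\ga}$, and $R\geq v_0^{1-\ga}$ when $|u_0|\leq v_0^{1-\ga}$. It follows that $q\in\cD$ and
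\[
U:=u_0+2R\sim mv_0,\qquad V:=t_0+r_0+2R\sim v_0,\qquad U/R\sim\Lambda^{1/\ga}.
\]
At $q$ we have $2S=VL+U\Lb$. For $\alpha$ in the cap this gives $s=U+r_0(1-\alpha\cdot\om_0)\sim U$ and
\[
|\ip ZL|=U^2(1+\alpha\cdot\om_0),\qquad|\ip Z\Lb|=V^2(1-\alpha\cdot\om_0).
\]
By symmetry about $\om_0$, we may write $X(q)=aL+b\Lb$. Averaging the last identities shows that
\[
b\sim(U/R)^\nu,\qquad a\sim R^{-\nu}U^{\nu-2}V^2m\sim m^{-1}(U/R)^\nu.
\]
Consequently
\begin{equation}
\label{eq:Xq}
|\ip{X(q)}n|=a\mu+b(2-\mu)\gtrsim\Lambda^{\nu/\ga}(1+\mu/m).
\end{equation}

Follow a generator of $\cN(q)$ from $q$ toward the past. By \eqref{eq:Z}, $\ip Zn$ is constant along it, and $s$ does not increase. Hence $|\ip Xn|\geq|\ip{X(q)}n|$ as long as the generator stays in $\cD$. If it leaves $\cD$, it crosses $\cC_R$, where $X\preceq CY$, and it does not return. From then on $|\ip Yn|\gtrsim|\ip{X(q)}n|$ by Lemma \ref{lem:ext}. Estimates \eqref{eq:ext:N}, \eqref{eq:int} and \eqref{eq:Xq} now imply \eqref{eq:flux}.
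\end{proof}

\section{The pointwise bounds for the solution}
\begin{proof}[Proof of Theorem \ref{thm:pt}]
Since $1<p<2$,
\[
\int_0^{t_0}\!\!\int_{\mathbb S^2}\Big(1+\frac\mu m\Big)^{-p}\rho^{1-p}d\vartheta d\rho=\frac{2\pi t_0^{2-p}}{2-p}\int_0^2\Big(1+\frac\mu m\Big)^{-p}d\mu\les mv_0^{2-p}.
\]
By \eqref{eq:rep}, H\"older's inequality and Proposition \ref{prop:flux},
\[
|w(q)|^{p+1}\les\big(M_\ga\Lambda^{-\nu/\ga}\big)^pmv_0^{2-p}=M_\ga^pv_0^{2-p-\ga}\Lambda^{1-p\nu/\ga}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
As $1\leq\Lambda\leq2v_0^\ga$, Theorem \ref{thm:pt} gives
\[
|w|^{p+1}\les M_\ga^pv_+^{2-p-\min\{\ga,\,p(p-1)\}}.
\]
Note that $p(p-1)\geq2-p$ exactly when $p\geq\sqrt2$. Together with \eqref{eq:lin}, this proves all the assertions except the decay at $p=\sqrt2$.

Let then $p=\sqrt2$ and $\ga>2-p$, so that $\nu=p-1$ and $p\nu=2-p$. Constants may now depend on the solution. We first show that for every $0<\delta<1$
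\begin{equation}
\label{eq:bulk}
\iint_{t\geq2,\ r\leq(1-\delta)t}t^{p-2}e\,dxdt<\infty .
\end{equation}
From \eqref{eq:divL} we get the $r$-weighted identity used in \cite{Yang:bd},
\[
\dv(r^{p-1}J^{L,r})=\tfrac{p-1}2r^{p-4}|L(r\phi)|^2+\tfrac{3-p}2r^{p-2}|\nabb\phi|^2 .
\]
The axis contributes no boundary term since $p>1$, so the right side has finite spacetime integral. Hardy's inequality on the outgoing rays from the axis, where $r\phi$ vanishes, then gives
\begin{equation}
\label{eq:bulk:L}
\iint_{r\leq t}r^{p-2}\big(|L\phi|^2+r^{-2}\phi^2\big)dxdt<\infty.
\end{equation}
Next use \eqref{eq:int} with $m=2$ and $R=1$, and let $q$ tend to infinity along the $t$-axis. This shows that $t^{p-2}\Av|d_\alpha^\perp\phi|^2$ is integrable on $\{t\geq1,\ r\leq t\}$. The planes $\{S,\ell\}^\perp$ span $S^\perp$ as $\alpha$ varies in the cap, and $L\notin S^\perp$. Thus $\Av|d_\alpha^\perp\phi|^2+|L\phi|^2$ is a positive definite form in $d\phi$. It depends continuously on $x/(t+2)$ and $\om$, so by compactness it is at least $c_\delta|\pa\phi|^2$ when $r\leq(1-\delta)t$. This controls the derivatives in \eqref{eq:bulk}. For the potential energy, test the identity
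\begin{equation}
\label{eq:virial}
|\phi|^{p+1}=\tfrac12\Box(\phi^2)-\ip{d\phi}{d\phi}
\end{equation}
against cutoffs adapted to $\{2^j\leq t\leq2^{j+1},\ r\leq(1-\delta)t\}$, and sum with weights $2^{j(p-2)}$. The resulting terms are bounded by \eqref{eq:bulk:L} and by the derivative estimate with $\delta/2$. This proves \eqref{eq:bulk}.

We now show that $w(q)\to0$ as $v_0\to\infty$. Fix a small $m_0>0$. At points with $m\leq m_0$, Theorem \ref{thm:pt} gives $|w(q)|^{p+1}\les m_0^{1-(2-p)/\ga}$, which is small. At points with $m>m_0$, take $\delta<m_0/16$ and split $\cN(q)$ according to the value of $u$.

For $\delta v_0\leq\lambda\leq2\delta v_0$, the energy identity for $\pa_t$ bounds the integral of $G$ over $\cN(q)\cap\{u\geq2\delta v_0\}$ by the energy flux through $\{u=\lambda,\ t\leq v_0\}$. Averaging in $\lambda$ and using \eqref{eq:bulk}, we obtain
\[
\int_{\cN(q)\cap\{u\geq2\delta v_0\}}G\,d\sigma\les\frac1{\delta v_0}\iint_{\delta v_0\leq t\leq v_0,\ r\leq(1-\delta)t}e\,dxdt=o(v_0^{1-p}).
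\]
On $\{u\leq-2\delta v_0\}$, estimate \eqref{eq:ext:N} gives the bound $C(\delta v_0)^{-\ga}=o(v_0^{1-p})$. By H\"older's inequality and $p(p-1)=2-p$, these two parts contribute $o(1)$ to \eqref{eq:rep}.

On the remaining part $|t^2-r^2|\leq2\delta v_0^2$. The function $t^2-r^2$ is affine along each generator, and for large $v_0$ its absolute value at $q$ is at least $m_0v_0^2/4$. So this part meets each generator within a $\rho$-interval of length $\les\delta v_0/m_0$. The total flux of $G$ is at most $C(m_0)v_0^{1-p}$ by \eqref{eq:flux}. H\"older's inequality then bounds the contribution to \eqref{eq:rep} by $C(m_0)\delta^{\frac{2-p}{p+1}}$. Let $v_0\to\infty$, then $\delta\to0$, and finally $m_0\to0$.
\end{proof}

\section{Averaged decay for all small powers}
In this section $1<p\leq2$, and constants may depend on $p$ and $\E_{0,0}$. We use the following case of Serre's inequality \cite[Theorem 2.3]{Serre}. If $\mathbf A$ is a smooth, compactly supported field of symmetric positive semidefinite matrices on $\R^4$, then
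\begin{equation}
\label{eq:Serre}
\int_{\R^4}(\det\mathbf A)^{\frac13}\leq C\|\operatorname{Div}\mathbf A\|_{L^1(\R^4)}^{\frac43},
\end{equation}
where $\operatorname{Div}$ is the divergence taken row by row.

\begin{Prop}
\label{prop:cubes}
For $T\geq2$,
\begin{equation}
\label{eq:cubes}
\sum_B\Big(\iint_B|\phi|^{p+1}dxdt\Big)^{\frac43}\les T^{\frac{2(p-1)}{p+1}},
\end{equation}
where $B$ runs over the unit lattice cubes of $\R^{1+3}$ that meet $[0,T]\times\R^3$.
\end{Prop}

\begin{proof}
By energy conservation we may assume that $T$ is large. Choose $0\leq\eta\in C_c^\infty(\R^4)$ of integral one, supported in the unit ball and positive on the closed ball of radius $\frac12$, with $|\Box\eta|\les\eta^{2/(p+1)}$. A high power of a bump function has these properties after normalization. For $\lambda>0$, let a bar denote convolution with $\lambda^{-4}\eta(\cdot/\lambda)$. Set
\[
W=\overline{|\phi|^{p+1}},\qquad \mathbf H^{ab}=\overline{\pa^a\phi\,\pa^b\phi},\qquad D=-g_{ab}\mathbf H^{ab},\qquad \varepsilon=\lambda^{-\frac{2(p+1)}{p-1}}.
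\]
The matrix $\mathbf H$ is positive semidefinite. The averaged energy momentum tensor is
\[
\mathbf T=\mathbf H+Pg^{-1},\qquad P=\frac D2-\frac W{p+1}.
\]
It satisfies $\operatorname{Div}\mathbf T=0$ and $|\mathbf T|\les\bar e$. By \eqref{eq:virial} and H\"older's inequality,
\begin{equation}
\label{eq:DW}
|D-W|=\tfrac12\big|\overline{\Box(\phi^2)}\big|\les\lambda^{-2}W^{\frac2{p+1}}=\varepsilon^{\frac{p-1}{p+1}}W^{\frac2{p+1}}.
\end{equation}
We claim that for a large constant $C_0=C_0(p)$,
\begin{equation}
\label{eq:pos}
\mathbf T+C_0\varepsilon\mathbf I\geq0,\qquad\det(\mathbf T+C_0\varepsilon\mathbf I)\gtrsim W^4 .
\end{equation}

Let $C_1$ be large. Where $W\geq C_1\varepsilon$, estimate \eqref{eq:DW} and $p>1$ give $W\les P\leq D/2$. There the form $\mathbf H+Dg^{-1}$ is nonnegative. This is clear on spacelike and null covectors. On a unit timelike covector, which we may take to be $dt$ after a Lorentz transformation, its value is $\mathbf H^{00}-D=\sum_{i=1}^3\mathbf H^{ii}\geq0$. By convexity $\mathbf H+2Pg^{-1}\geq0$, and hence $\mathbf T\pm Pg^{-1}\geq0$. Since $g^{-1}$ is invertible, $\mathbf T$ is positive definite, and the eigenvalues of $P\mathbf T^{-1/2}g^{-1}\mathbf T^{-1/2}$ lie in $[-1,1]$. Thus $\det\mathbf T\geq P^4\gtrsim W^4$. Where $W<C_1\varepsilon$, we have $|P|\les\varepsilon$ by \eqref{eq:DW}, so $\mathbf T+C_0\varepsilon\mathbf I\geq\varepsilon\mathbf I$ for large $C_0$. This proves \eqref{eq:pos}.

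For $j\in\mathbb Z^3$ let $\mathcal B_j\subset\R^4$ be the Euclidean ball with center $(0,Tj)$ and radius $2T$. Every cube in \eqref{eq:cubes} lies in one of these balls. Put $E_j=T^{-1}\iint_{4\mathcal B_j}e$, so that $\sum_jE_j\les1$. For each $j$ with $E_j>0$, choose
\[
\lambda=(T^3/E_j)^{\frac{p-1}{2(p+1)}},\qquad\text{that is,}\qquad\varepsilon T^3=E_j .
\]
We have $\lambda\geq10$ since $T$ is large. We will show that
\begin{equation}
\label{eq:Bj}
\sum_{B\subset\mathcal B_j}\Big(\iint_B|\phi|^{p+1}\Big)^{\frac43}\les(\lambda E_j)^{\frac43}.
\end{equation}
If $\lambda>T$, this follows from $\iint_{\mathcal B_j}|\phi|^{p+1}\les TE_j$. If $\lambda\leq T$, take a cutoff $\zeta\geq 0$ equal to $1$ on $2\mathcal B_j$ and supported in $3\mathcal B_j$, with $|\pa\zeta|\les T^{-1}$. Applying \eqref{eq:Serre} to $\zeta(\mathbf T+C_0\varepsilon\mathbf I)$ gives
\[
\iint_{2\mathcal B_j}W^{\frac43}\les(E_j+\varepsilon T^3)^{\frac43}\les E_j^{\frac43}.
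\]
Group the unit cubes into lattice cubes $B'$ of side $\lfloor\lambda/4\rfloor$. Those that meet $\mathcal B_j$ lie in $2\mathcal B_j$, and $W\gtrsim\lambda^{-4}\iint_{B'}|\phi|^{p+1}$ on $B'$. Therefore
\[
\sum_{B\subset B'}\Big(\iint_B|\phi|^{p+1}\Big)^{\frac43}\leq\Big(\iint_{B'}|\phi|^{p+1}\Big)^{\frac43}\les\lambda^{\frac43}\iint_{B'}W^{\frac43},
\]
and \eqref{eq:Bj} follows. Finally,
\[
(\lambda E_j)^{\frac43}=T^{\frac{2(p-1)}{p+1}}E_j^{\frac{2(p+3)}{3(p+1)}}.
\]
The power of $E_j$ is at least one, so we can sum over $j$.
\end{proof}

Proposition \ref{prop:cubes} will control the low frequencies. For the high frequencies we use the endpoint Strichartz estimate with logarithmic loss, which goes back to \cite{JMR}. Let $\Pi_K$ be the spatial Fourier multiplier $\chi(\xi/K)$, where $\chi\in C_c^\infty$ is real, radial and equal to $1$ near the origin.

\begin{Lem}
\label{lem:Str}
For an interval $I$ and $t_I\in I$,
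\[
\|\Pi_Kf\|_{L^2(I;L^\infty)}\les\log^{\frac12}(2+K|I|)\big(\|\pa f(t_I)\|_{L^2}+\|\Box f\|_{L^1(I;L^2)}\big).
\]
\end{Lem}

\begin{proof}
By Duhamel's principle it suffices to treat free waves. The $TT^*$ method leads to the operator $\Pi_K^2|\nabla|^{-2}\cos((t-t')|\nabla|)$. The kernel of $|\nabla|^{-2}\cos(t|\nabla|)$ is $(4\pi|x|)^{-1}\mathbf 1_{|x|>|t|}$. After applying $\Pi_K^2$ it is bounded by $C\min\{K,|t|^{-1}\}$. Young's inequality in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The energy bounds $\nabla F(\phi)$ in $L^{6/(p+2)}$. Bernstein's inequality then gives
\[
\|(\Pi_{2K}-\Pi_K)F(\phi)\|_{L^2}\les K^{-\frac{3-p}2}\leq K^{-\frac12},\quad K\geq1.
\]
Apply Lemma \ref{lem:Str} to the dyadic pieces of $w$ with frequency above $T^3$ and sum. With $K=T^3$ from now on, we obtain
\begin{equation}
\label{eq:tail}
\|(1-\Pi_K)w\|_{L^2([0,T];L^\infty)}\les1.
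\end{equation}
Also $\|\pa w(t)\|_{L^2}\les1$, so $|\Pi_Kw|\les K^{1/2}$. Hence $[w]_T$ is finite, and \eqref{eq:mean} holds for bounded $T$. We may thus assume that $T$ is large and that $[\lin]_T$ and $[\phi]_T$ are finite.

Let $A=T^{-\kappa}$ and $N=\lceil A^{p-3}\log T\rceil$. For $z\in\R^{1+3}$ set
\[
f_N(z)=\int_{[0,1]^4}f(z+z'/N)dz' .
\]
On $I=[0,T/2]$ we decompose
\begin{equation}
\label{eq:dec}
\phi=\phi_N+\Pi_K(w-w_N)+(1-\Pi_K)(w-w_N)+\big(\lin-(\lin)_N\big).
\end{equation}
By \eqref{eq:tail}, the last two terms have $L^2(I;L^\infty)$ norm $\les1+T^{1/2}[\lin]_T$.

For the first term, subdivide the unit cubes into cubes of side $1/N$. At any point, $|\phi_N|^{p+1}$ is at most $N^4$ times the integral of $|\phi|^{p+1}$ over $16$ neighboring small cubes. Each small cube enters only during a time interval of length $2/N$. Subdivision does not increase the sum in \eqref{eq:cubes}, so
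\[
\frac1T\int_I\|\phi_N\|_{L^\infty}^{\frac{4(p+1)}3}dt\les N^{\frac{13}3}T^{-\frac{3-p}{p+1}}\les A^{\frac{4(p+1)}3}\log^{\frac{13}3}T .
\]
The last step is the definition of $\kappa$. By H\"older's inequality, $\|\phi_N\|_{L^2(I;L^\infty)}\les T^{1/2}A\log^2T$.

For the second term we use $\Box(w-w_N)=F(\phi)-F(\phi)_N$ and $\|\pa F(\phi)\|_{L^2}\les\|\phi\|_{L^\infty}^{p-1}$. Since $p\leq2$,
\[
\|\Box(w-w_N)\|^2_{L^2(I;L^2)}\les N^{-2}\int_0^T\|\phi\|_{L^\infty}^{2(p-1)}dt\leq N^{-2}T[\phi]_T^{2(p-1)}.
\]
Cut $I$ into intervals of length comparable to $A^{-2}$. Apply Lemma \ref{lem:Str} on each, using $\|\pa(w-w_N)\|_{L^2}\les1$, and add the squares. This gives
\[
\|\Pi_K(w-w_N)\|^2_{L^2(I;L^\infty)}\les T\log T\,\big(A^2+A^{-2}N^{-2}[\phi]_T^{2(p-1)}\big).
\]
The interval $[T/2,T]$ is treated in the same way, with $z-z'/N$ in the definition of $f_N$. Altogether,
\[
[\phi]_T\les[\lin]_T+A\log^2T+(\log T)^{-\frac12}A^{2-p}[\phi]_T^{p-1}.
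\]
Since $A^{2-p}[\phi]_T^{p-1}\leq A+[\phi]_T$, the last term can be absorbed for large $T$. This proves \eqref{eq:mean}.

If $\nabla\phi_0,\phi_1\in H^1$, then $\|(1-\Pi_T)\lin\|_{L^\infty}=O(T^{-1/2})$ by Bernstein's inequality. Lemma \ref{lem:Str} then gives $[\lin]_T=O(T^{-1/2}\log^{1/2}T)$. By Chebyshev's inequality, the set of $t\in[T/2,T]$ with $\|\phi(t)\|_{L^\infty}>t^{-\kappa'}$ has measure $O(T^{1-2(\kappa-\kappa')}\log^4T)$.
\end{proof}

\section{Construction of unbounded solutions}
Let $1<p<2$. We begin with a single focusing wave.

\begin{Lem}
\label{lem:block}
For all sufficiently large $a$ there is $\phi_1\in C_c^\infty(\{|x|<1\})$ such that the solution with data $(0,\phi_1)$ satisfies
\[
\|\phi_1\|_{L^2}^2\les a^{p+1},\qquad|\lin(t,x)|\les\frac{a^{\frac{p+1}2}}{1+t},\qquad\lin(1,0)=0,\qquad|\phi(1,0)|\gtrsim a^p .
\]
\end{Lem}

\begin{proof}
Fix $0\leq\beta\in C_c^\infty((-1,0))$ with $\int\beta=2$. Fix also a smooth $1$-periodic function $y$ with
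\[
\int_0^1y=0,\qquad c_0:=\int_0^1F(y)>0.
\]
For instance, mollify the function equal to $2$ on one third of the period and to $-1$ on the rest. Let $\delta>0$ be small. Constants are independent of $\delta$ until it is fixed below. For large $a$ put
\[
h=\delta a^{1-p},\qquad k=\lfloor\delta h^{-\frac12}\rfloor,\qquad b(r)=\frac a{hr}\beta\Big(\frac{r-1}h\Big),\qquad\phi_1(x)=b(|x|)y(kx_3).
\]
Kirchhoff's formula reads
\begin{equation}
\label{eq:Kir}
\lin(t,x)=\frac t{4\pi}\int_{\mathbb S^2}b(|x+t\theta|)\,y(kx_3+kt\theta_3)\,d\theta .
\end{equation}
In particular $\lin(1,0)=0$. Let $\Phi$ be the radial free wave with data $(0,b)$. Then
\begin{equation}
\label{eq:maj}
|\lin|\les\Phi=\frac a{2rh}\int_{|t-r|}^{t+r}\beta\Big(\frac{\rho-1}h\Big)d\rho\les\frac a{r+h}.
\end{equation}

We first compare $\phi$ with $\lin$ in $\cJ(q)=\{t+r\leq1\}$, where $q=(1,0)$. As in \cite{John}, we use the positivity of the fundamental solution and a radial majorant. The solution vanishes for $t+r<1-h$. Suppose that $|\phi|\leq Ka/(r+h)$ in $\cJ(q)$ up to time $t$. Then
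\begin{align*}
|w(t,x)|&\leq\frac{(Ka)^p}{2r}\int_0^t\int_{|r-t+t'|}^{r+t-t'}\frac{\rho}{(\rho+h)^p}\mathbf 1_{\{1-h\leq t'+\rho\leq1\}}d\rho dt'\\
&\leq(Ka)^p\frac{\min\{h,2r\}}{2r}\int_0^1(1-t')^{1-p}dt'\les\frac{K^p\delta a}{r+h}.
\end{align*}
For small $\delta$, this estimate, \eqref{eq:maj} and a continuity argument show that
\begin{equation}
\label{eq:boot}
|\phi|\les\frac a{r+h},\qquad|w|\les\frac{\delta a}{r+h}\qquad\text{in }\cJ(q).
\end{equation}

Next let $x=r\om$ and $t=1-r$, with $h\leq r\leq1-h$. There $\Phi=a/r$. Since $|x+t\theta|^2=1-rt|\theta-\om|^2$, the integrand in \eqref{eq:Kir} is supported where
\[
|x+t\theta-\om|=t|\theta-\om|\leq(2h/r)^{\frac12}.
\]
Using $kh^{1/2}\leq\delta$ and \eqref{eq:boot}, we deduce that
\[
\Big|\phi(1-r,r\om)-\frac ar\,y(k\om_3)\Big|\les\frac ar\min\{1,\delta r^{-\frac12}\}.
\]
The mean of $F(y(k\om_3))$ over $\mathbb S^2$ is $c_0$, because $k$ is a positive integer. We insert this in \eqref{eq:rep} and use \eqref{eq:boot} for the remaining values of $r$. The result is
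\[
\Big|a^{-p}\phi(1,0)+\frac{c_0}{2-p}\Big|\les\int_0^1r^{1-p}\min\{1,\delta r^{-\frac12}\}dr+h^{2-p}.
\]
Now fix $\delta=\delta(p)$ small. For all large $a$ we get $|\phi(1,0)|\gtrsim a^p$. Also $\|\phi_1\|_{L^2}^2\les a^2/h\les a^{p+1}$.

It remains to bound $\lin$. If $t\leq\frac12$ or $t\geq2$, then $r\gtrsim1+t$ on the support of $\Phi$, and \eqref{eq:maj} suffices. For $\frac12\leq t\leq2$, write $d\theta=d\theta_3d\varphi$ in \eqref{eq:Kir}, where $\varphi$ is the azimuth. Each meridian splits into at most two arcs on which $|x+t\theta|$ is monotone. Hence $b(|x+t\theta|)$ has supremum and total variation $\les a/h$ along it. Since $y$ has a bounded primitive, integration by parts in $\theta_3$ gives
\[
|\lin|\les\frac a{hk}\les ah^{-\frac12}\les a^{\frac{p+1}2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The equation is invariant under $\phi\mapsto T^{-\frac2{p-1}}\phi(t/T,x/T)$. Let $t_j$ be a rapidly increasing sequence with $t_{j+1}\geq2t_j$. Define $E_j$ and $a_j$ by
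\[
E_j=4^{-j}t_j^{-\ga}=t_j^{-\frac{5-p}{p-1}}a_j^{p+1}.
\]
Since $\frac{5-p}{p-1}>\ga$, Lemma \ref{lem:block} applies with $a=a_j$ when $t_j$ is large. Rescale that solution with $T=t_j$ and translate it by $x_j=(4t_j,0,0)$. We obtain a solution $\phi^j$ whose data $(0,\phi_1^j)$ are supported in $\{|x-x_j|<t_j\}$. It satisfies $\lin^j(t_j,x_j)=0$ and
\[
\|\phi_1^j\|_{L^2}^2\les E_j,\qquad|\lin^j|\les\Big(\frac{E_j}{t_j}\Big)^{\frac12}\frac{t_j}{t_j+t}\leq2^{-j}(t_j+t)^{-\frac{1+\ga}2},\qquad|\phi^j(t_j,x_j)|\gtrsim\big(t_j^{2-p}E_j^p\big)^{\frac1{p+1}}.
\]

The closed balls $\{|x-x_j|\leq t_j\}$ are disjoint. Thus $\phi_0=0$, $\phi_1=\sum_j\phi_1^j$ are smooth data with $\E_{0,\ga}\les\sum_j4^{-j}$. On the support of $\lin^j$ we have $v_+\les t_j+t$, and therefore $|\lin|\les v_+^{-(1+\ga)/2}$. By finite speed of propagation, $\lin(t_j,x_j)=0$ and
\[
|\phi(t_j,x_j)|=|\phi^j(t_j,x_j)|\geq c\,4^{-j}t_j^{\frac{2-p-p\ga}{p+1}}
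\]
with $c=c(p)>0$. It suffices to take each $t_j$ so large that $\epsilon(t_j)\leq c\,4^{-j}$.
\end{proof}

\end{document}
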